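\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm, enumerate}

\title{Non-standard planar attractors for tent map inverse limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{unnumthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{defns}[thm]{Definitions}
\newtheorem{notn}[thm]{Notation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\hI}{\widehat{I}}
\newcommand{\hf}{\widehat{f}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bg}{\overline{g}}
\newcommand{\bG}{\overline{G}}

\begin{document}

\begin{abstract}
The inverse limit of a tent map has two standard planar embeddings for which the
shift extends to a homeomorphism of the plane. We show that for almost every
slope there are continuum many such embeddings, in each of which the inverse
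limit is a global attractor. This answers a question which goes back to Boyland.
We also show that the prime ends rotation number of such an attractor is not
determined by the dynamics on it. The embeddings are obtained by folding an end
of the interval, which leaves the natural extension unchanged up to conjugacy but
allows the fibers of the inverse limit to be reordered.
\end{abstract}

\maketitle

\section{Introduction}

Inverse limits of interval maps are among the basic models for strange attractors
in the plane. Barge and Martin~\cite{BM} showed that every such inverse limit is
the global attractor of a planar homeomorphism which acts on it as the shift. For
tent maps two embeddings of this kind are known: that of Brucks and
Diamond~\cite{BD}, for which the homeomorphism preserves orientation, and that of
Bruin~\cite{Bruin}, for which it reverses orientation. They are called the
\emph{standard} embeddings. The first underlies the sphere homeomorphisms studied
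by Boyland, de Carvalho and Hall in~\cite{prime, mpa}.

It is natural to ask whether the dynamics dictates the embedding. Are the
standard embeddings the only ones for which the shift extends to the plane? This
question goes back to Boyland (see~\cite{AC, ABCproblems}). Anu\v{s}i\'c, Bruin
and \v{C}in\v{c}~\cite{ABCemb} constructed uncountably many embeddings of each
tent map inverse limit, but Anu\v{s}i\'c and \v{C}in\v{c}~\cite{AC} showed that
the shift does not extend for the non-standard members of that family. We show
that nevertheless the answer is no.

Let $f(x)=1-s|x|$ be the tent map of slope $s\in(\sqrt2,2)$, and let
$c_i=f^i(0)$. Let $\hI$ be the inverse limit of $f$ on either the \emph{full
interval} $[-1/(s-1),1]$ or the \emph{core} $[1-s,1]$, and let $\hf$ be the shift.
We call an embedding $\phi\colon\hI\to\R^2$ \emph{attracting} if
$\phi\circ\hf\circ\phi^{-1}$ extends to an orientation-preserving homeomorphism
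of the plane which has $\phi(\hI)$ as a global attractor. Embeddings $\phi$ and
$\phi'$ are \emph{equivalent} if some homeomorphism $h$ of the plane satisfies
$h(\phi(\hI))=\phi'(\hI)$, and \emph{strongly equivalent} if some such $h$
satisfies $h\circ\phi=\phi'$. We say that $f$ is \emph{slowly recurrent} if $0$
is not periodic and $|c_i|\ge s^{-i}$ for all sufficiently large~$i$. Our results
are collected in the following statement.

\begin{unnumthm}
Let $s\in(\sqrt2,2)$.
\begin{enumerate}[(a)]
\item If $f$ is slowly recurrent, then $\hI$ has infinitely many attracting
embeddings, no two of which are strongly equivalent.
\item If in addition the critical orbit is dense in the core, then there are
continuum many such embeddings.
\item The hypotheses of~(a) and~(b) hold for Lebesgue almost every~$s$.
\item For the full interval, no two of the embeddings in~(a), or in~(b), are
equivalent. The same is true for the core if the critical orbit is infinite and
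non-recurrent.
\item For $s\in[1.85,1.9]$, the core has an attracting embedding with prime ends
rotation number $\pm1/3$, whereas its standard attracting embedding has prime
ends rotation number $\pm1/4$.
\end{enumerate}
\end{unnumthm}

\subsection*{Orders on fibers}

Our starting point is the idea, central to~\cite{mpa}, that the two-dimensional
structure around a tent map inverse limit is carried by total orders on the
fibers of its projection to the interval. Consecutive points of a fiber are glued
to form the stable streamlines, and the extreme points of fibers are governed by
a circle map, the \emph{outside map}, whose rotation number is the prime ends
rotation number. In~\cite{mpa} the order is the unimodal order on itineraries. We
construct other invariant orders on the same dynamical system. The orders will
serve to distinguish the resulting embeddings, and their extreme points will give
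part~(e).

Informally, the iterates of a short segment at the end of the interval form a
hair in the attractor. Suppose that at some time the tip of the hair overhangs
the turning point. At the next step the overhang is folded back, and in a
standard embedding it wraps around all of the strands on one side of the hair.
It could equally well be tucked in next to the hair itself, on either side. We
realize this by performing the fold early, while the hair is still the end of the
interval. The tent map is thereby replaced with a map which has an extra lap, and
this lap can be drawn either above or below its neighbor.

\subsection*{Connections with earlier constructions}

The passage from the tent map to the map with an extra lap is a shift equivalence
in the sense of Williams~\cite{Williams}, and is akin to the folding moves of
Bestvina and Handel~\cite{BH}. Producing embeddings by permuting the laps of a
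graph is the method of~\cite{ABCemb, ABCchain}, and the passage from a drawing of
the graph to an attractor is that of~\cite{BM, param}. The new point is that the
bonding map can be changed, without changing the dynamics, so that there is a
choice of permutation which can be made in the same way at every level.

\subsection*{Open questions}

We do not classify the embeddings for which the shift extends. Our construction
says nothing about $s=2$, where the end of the interval is fixed, and it would be
interesting to know whether the standard embeddings are then the only ones. For
cores with dense critical orbit we rule out only strong equivalence. Finally, do
the new attractors have quotients which are measurable pseudo-Anosov maps in the
sense of~\cite{mpa}?

\subsection*{Structure of the paper}

Section~\ref{sec:background} contains notation and the results which we quote. In
Section~\ref{sec:folds} we define folds and show that they preserve the natural
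extension, and in Section~\ref{sec:exist} we show that they exist. The embeddings
are constructed and distinguished in Section~\ref{sec:emb}, which completes the
proof of parts (a)--(d). Part~(e) is proved in Section~\ref{sec:prime}.

\section{Background}\label{sec:background}

Throughout the paper $s\in(\sqrt2,2)$ is fixed, and $I$ denotes either the full
interval or the core.

\subsection{Inverse limits}

\begin{defns}[Inverse limit, threads, natural extension]
The \emph{inverse limit} of a continuous map $g\colon Z\to Z$ is the subspace of
$Z^\N$ consisting of the \emph{threads} $\langle z_0,z_1,\dots\rangle$ with
$g(z_{r+1})=z_r$ for all~$r$. We write $\pi_r$ for the projection to the
coordinate~$z_r$. The \emph{natural extension}, or \emph{shift}, is the
homeomorphism
$\langle z_0,z_1,\dots\rangle\mapsto\langle g(z_0),z_0,z_1,\dots\rangle$. Threads
can be identified with bi-infinite orbits of~$g$. When $Z=I$ we denote the
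inverse limit by $\hI_g$, so that $\hI=\hI_f$.
\end{defns}

Since $s>\sqrt2$, the inverse limit of the core is an indecomposable continuum,
on which $\hf$ is topologically mixing and has infinitely many periodic orbits.
The following theorem is due to Brown~\cite{Brown} (see also~\cite{Ancel}).

\begin{thm}\label{thm:brown}
If $G\colon S^2\to S^2$ is a uniform limit of homeomorphisms, then its inverse
limit is a sphere, and each projection $\pi_r$ is a uniform limit of
homeomorphisms.
\end{thm}

\subsection{Equivalence of embeddings}

Part~(a) of the next statement is from~\cite{BS} for the full interval, and is
Theorem~3 of~\cite{ABCcore} for the core. Part~(b) is from~\cite{OT}.

\begin{thm}\label{thm:isotopy}\mbox{}
\begin{enumerate}[(a)]
\item Suppose that $I$ is the full interval, or that $I$ is the core and the
critical orbit is infinite and non-recurrent. Then every homeomorphism of $\hI$
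is isotopic to a power of~$\hf$.
\item Every isotopy of a planar continuum which starts at the identity extends to
an isotopy of the plane.
\end{enumerate}
\end{thm}

\begin{lem}\label{lem:weak}
Under the hypothesis of Theorem~\ref{thm:isotopy}(a), equivalent attracting
embeddings are strongly equivalent.
\end{lem}

\begin{proof}
Suppose that $h(\phi(\hI))=\phi'(\hI)$, and let $H$ be an extension of
$\phi\hf\phi^{-1}$ to the plane. After composing $h$ with a power of $H$, we can
assume that $\psi=\phi'^{-1}h\phi$ is isotopic to the identity. By
Theorem~\ref{thm:isotopy}(b), $\phi'\psi\phi'^{-1}$ extends to a homeomorphism
$h'$ of the plane. Then $h'^{-1}h\phi=\phi'$.
\end{proof}

\section{Folds}\label{sec:folds}

In this section we modify $f$ near the right endpoint of $I$ without changing the
conjugacy class of its natural extension. We treat a single fold first, and then
finite and infinite sequences of folds.

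\subsection{A single fold}

\begin{defns}[Fold, lag, reach]\label{defn:fold}
Given $0<\ve<1-1/s$, write $F=(1-\ve,1]$ and $\zeta(x)=\min(x,\,2-2\ve-x)$, so
that $\zeta$ reflects $F$ about $1-\ve$ and fixes all other points. We say that
$\ve$ is a \emph{fold} for a continuous map $g\colon I\to I$, with \emph{lag}
$n\ge1$, if
\begin{enumerate}[(a)]
\item $g^n\circ\zeta=g^n$; and
\item whenever $x\in F$, $i\ge1$, and one of $g^i(x)$ and $g^i(\zeta(x))$ lies in
$F$, these two points are equal.
\end{enumerate}
The \emph{reach} of the fold is $\ve s^n$.
\end{defns}

Thus the orbits of $x$ and $\zeta(x)$ merge within $n$ steps, and neither returns
to $F$ before they do.

\begin{lem}\label{lem:fold}
Let $\ve$ be a fold for $g$ with lag $n$, and let $g'=g\circ\zeta$.
\begin{enumerate}[(a)]
\item There is a homeomorphism $\hI_g\to\hI_{g'}$ which conjugates the natural
extensions. If $g$ is $s$-Lipschitz, then it changes each coordinate by at most
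$2\ve s^n$.
\item If one of $g^i(x)$ and $g'^i(x)$ lies in $F$, then they are equal.
\item If $g^i(x)=g^i(x')$, then $g'^{\,i+n}(x)=g'^{\,i+n}(x')$.
\end{enumerate}
\end{lem}

\begin{proof}
The continuous function $\Delta_i(x)=g^i(\zeta(x))-g^i(x)$ vanishes unless
$x\in F$ and $i<n$. Let $(x_t)$ be a forward or bi-infinite orbit of $g$, and set
\begin{equation}\label{eq:code}
y_t=x_t+\sum_{i=1}^{n}\Delta_i(x_{t-i}),
\end{equation}
omitting undefined terms. Call $t$ a \emph{visit} if $x_t\in F$. The
\emph{window} of a visit $t$ is the set of times $t+i$ with $0<i<m$, where
$m\ge1$ is least with $\Delta_m(x_t)=0$. Note that $\Delta_i(x_t)=0$ for all
$i\ge m$.

By Definitions~\ref{defn:fold}(b), neither $g^i(x_t)$ nor $g^i(\zeta(x_t))$ lies
in $F$ for $0<i<m$. Hence windows contain no visits, distinct windows are
disjoint, and at most one term of the sum in~\eqref{eq:code} is non-zero. We have
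$y_t=x_t$ outside the windows, and $y_{t+i}=g^i(\zeta(x_t))$ for $0<i\le m$ when
$t$ is a visit. It follows that $(y_t)$ is an orbit of $g'$, which meets $F$ at
the same times and in the same points as $(x_t)$. This gives~(b). Part~(c)
follows because $y_{i+n}$ depends only on $x_i,\dots,x_{i+n}$.

Conversely, let $(y_t)$ be a bi-infinite orbit of $g'$. If $y_t\in F$, then
Definitions~\ref{defn:fold}(b) gives $y_{t+i}=g^i(\zeta(y_t))$ until this orbit
merges with $g^i(y_t)$. The same argument therefore shows that
$x_t=y_t-\sum_{i=1}^n\Delta_i(y_{t-i})$ is an orbit of $g$, which meets $F$ at the
same times and in the same points as $(y_t)$. The two formulas are mutually
inverse, are continuous, and commute with the shift. If $g$ is $s$-Lipschitz,
then $|\Delta_i|\le2\ve s^i$.
\end{proof}

\subsection{Sequences of folds}

\begin{defn}[Zigzag map]\label{defn:zigzag}
Let $k\in\{1,2,\dots,\infty\}$, and let $\ve_1,\ve_2,\dots$ be a sequence of $k$
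folds for $f$ with $\ve_{j+1}\le\ve_j/4$. Write $F_j$ and $\zeta_j$ for the
associated intervals and reflections, and set $g_0=f$ and
$g_j=g_{j-1}\circ\zeta_j$. The \emph{zigzag map} of the sequence is $g=g_k$ if
$k$ is finite, and is the uniform limit $g=\lim g_j$ if $k=\infty$.
\end{defn}

Each $g_j$ is $s$-Lipschitz, and the limit exists because
$|g_j-g_{j-1}|\le2s\ve_j$. The map $g$ is affine, with slope $\pm s$, on each of
its \emph{laps}
\[
L_0=I\cap(-\infty,0],\qquad L_1=[0,1-\ve_1],\qquad
L_{j+1}=[1-\ve_j,1-\ve_{j+1}]\quad(j\ge1),
\]
where $\ve_{k+1}=0$ if $k$ is finite. The signs of the slopes alternate. The
points $0$, $1$ and $1-\ve_j$ will be called \emph{singular}.

\begin{notn}[$I'$, $Y$]
We write $I'=[f(1-\ve_1),1]$. We write $Y=I'$ if $I$ is the core, and $Y=I$ if
$I$ is the full interval.
\end{notn}

We have $L_1\subset I'$ and $g(L_1)=g(I')=I'$. A point to the left of $I'$ can
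only have preimages in $L_0$, and repeated preimages in $L_0$ converge to
$-1/(s-1)$, which is not in the core. Therefore in both cases $g(Y)=Y$, and
$\hI_g$ is the inverse limit of $g|_Y$. The same holds for each $g_j$ with
$j\ge1$.

\begin{lem}\label{lem:finite}
Let $n_j$ be the lag of $\ve_j$ for $f$. Then $\ve_j$ is a fold for $g_{j-1}$,
with lag $n_j+N_{j-1}$, where $N_{j-1}$ depends only on the earlier folds. In
particular, there are conjugacies $\Pi_j\colon\hI\to\hI_{g_j}$. Moreover,
\begin{equation}\label{eq:visits}
\text{if one of $f^i(x)$ and $g_j^i(x)$ lies in $F_j$, then they are equal.}
\end{equation}
\end{lem}

\begin{proof}
We use induction on $j$. Suppose that $\ve_r$ is a fold for $g_{r-1}$ for each
$r\le j$, and let $N_j$ be the sum of the lags of these folds, with $N_0=0$.
Since $F_j\subset F_r$ for $r\le j$, repeated use of Lemma~\ref{lem:fold}(b)
gives~\eqref{eq:visits}.

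Now let $x\in F_{j+1}$ and $x'=\zeta_{j+1}(x)$. The $f$-orbits of $x$ and $x'$
merge within $n_{j+1}$ steps, so by Lemma~\ref{lem:fold}(c) their $g_j$-orbits
merge within $n_{j+1}+N_j$ steps. If $g_j^i(x)\in F_{j+1}$ for some $i\ge1$, then
\[
g_j^i(x)=f^i(x)=f^i(x')=g_j^i(x').
\]
Here the outer equalities come from~\eqref{eq:visits}, and the middle one holds
because $\ve_{j+1}$ is a fold for $f$. The same argument applies with $x$ and
$x'$ exchanged. Hence $\ve_{j+1}$ is a fold for $g_j$. The conjugacies are
compositions of those given by Lemma~\ref{lem:fold}(a).
\end{proof}

\begin{lem}\label{lem:infinite}
If $f$ has folds of arbitrarily small reach, then there is a zigzag map $g$ with
$k=\infty$ whose natural extension is conjugate to~$\hf$.
\end{lem}

\begin{proof}
By Lemmas~\ref{lem:fold}(a) and~\ref{lem:finite}, corresponding coordinates of
$\Pi_{j+1}$ and $\Pi_j$ differ by at most $2s^{N_j}$ times the reach of
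$\ve_{j+1}$ for $f$. We can therefore choose the folds inductively so that
$\ve_{j+1}\le\ve_j/4$ and $\Pi_{j+1}$ is as close to $\Pi_j$ as we wish.

Fix a metric $d$ on $I^\N$. Let $\rho_j\in(0,1]$ be such that
$d(\Pi_jx,\Pi_jy)\ge\rho_j$ whenever $d(x,y)\ge1/j$, and arrange that
$d(\Pi_{j+1},\Pi_j)\le2^{-j-2}\min_{r\le j}\rho_r$. Then the $\Pi_j$ converge
uniformly to a map $\Pi$ with $d(\Pi,\Pi_j)\le\rho_j/4$ for all $j$, so $\Pi$ is
injective. Since $g_j\to g$ uniformly, $\Pi$ takes values in $\hI_g$ and
intertwines the natural extensions.

To see that $\Pi$ is onto, let $y\in\hI_g$ and $m\in\N$. Since $g_j(Y)=Y$, there
is a thread of $g_j$ whose $m^{\text{th}}$ coordinate is $y_m$. As $j\to\infty$,
the coordinates $0,\dots,m$ of these threads converge to those of $y$. Thus $y$
is a limit of points of the sets $\Pi_j(\hI)$ with $j\to\infty$, and by
compactness $y\in\Pi(\hI)$.
\end{proof}

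\begin{lem}\label{lem:periodic}
Let $g$ be a zigzag map which either has $k$ finite or is given by
Lemma~\ref{lem:infinite}. Then $g|_{I'}$ is topologically mixing, and has a
periodic point which is not in the forward orbit of any singular point.
\end{lem}

\begin{proof}
The formula~\eqref{eq:code} preserves orbits in the core, so $g|_{I'}$ is a
factor of the natural extension of the core tent map. It is therefore mixing.
Distinct periodic threads of $g$ have distinct initial points, so it also has
infinitely many periodic orbits.

By Definitions~\ref{defn:fold}(a), $1-\ve_j$ is a turning point of $f^{n_j}$, so
that $f^i(1-\ve_j)=1$ for some $i$. By~\eqref{eq:visits}, $g_r^i(1-\ve_j)=1$ for
all $r$, and hence $g^i(1-\ve_j)=1$. Also $g(0)=1$. The forward orbits of the
singular points therefore contain at most one periodic orbit between them.
\end{proof}

\section{Existence of folds}\label{sec:exist}

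Folds come from the closest precritical points of Hofbauer~\cite{Hof}. We assume
in Section~\ref{sec:closest} that $0$ is not periodic.

\subsection{Closest precritical points}\label{sec:closest}

\begin{notn}[$S_m$, $z_m$, $\tau_m$]
Let $S_0=1$ and $z_0=1/s$. For $m\ge1$, let $S_m$ be the least $i$ for which
$f^i$ has a zero in $(0,z_{m-1})$; it exists since $f$ is expanding. Then
$S_m>S_{m-1}$, and $f^{S_m}$ is affine on $[0,z_{m-1}]$. We write $z_m$ for its
zero in this interval, and set
\[
\tau_m=|c_{S_m}|=s^{S_m}z_m\in(0,1].
\]
\end{notn}

Since $\sqrt2<s<2$, we can fix $\eta>0$ with $2+\eta<\min(s^2,\,s/(s-1))$.

\begin{defn}[Wide index]
An index $m\ge1$ is \emph{wide} if $z_{m-1}\ge(2+\eta)z_m$.
\end{defn}

\begin{lem}\label{lem:wide}
There are infinitely many wide indices. If the critical orbit is dense in the
core, then $\tau_m$ takes arbitrarily small values at wide indices.
\end{lem}

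\begin{proof}
Suppose that $S_m=S_{m-1}+1$. Then $f^{S_m}(z_{m-1})=1$, so that
$c_{S_m}\in[1-s,0)$ and
\[
z_{m-1}/z_m=1+1/\tau_m\ge s/(s-1).
\]
Hence $m$ is wide. If $m$ is not wide we therefore have $S_m\ge S_{m-1}+2$, and
\begin{equation}\label{eq:growth}
\frac{\tau_m}{\tau_{m-1}}=s^{S_m-S_{m-1}}\frac{z_m}{z_{m-1}}
>\frac{s^2}{2+\eta}>1.
\end{equation}
As the $\tau_m$ are bounded, there are infinitely many wide indices.

By~\eqref{eq:growth}, for the second statement it is enough to show that
$\inf\tau_m=0$. Suppose instead that $\tau_m\ge\tau>0$ for all $m$. Let $\sigma_i$
be the sign of the right derivative of $f^i$ at $0$. We claim that
\begin{equation}\label{eq:away}
|c_i|<\tau\quad\Longrightarrow\quad\sigma_i\text{ is the sign of }c_i.
\end{equation}
Indeed, if $S_{m-1}<i\le S_m$, then $f^i$ maps $[0,z_{m-1}]$ affinely onto an
interval of length greater than $\tau_{m-1}\ge\tau$. If~\eqref{eq:away} failed,
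this interval would contain $0$ in its interior, giving $i=S_m$ and
$\tau_m<\tau$.

Choose $m$ with $z_m<\tau$. By density there are $i$ and $i'$ such that $c_i$ and
$c_{i'}$ lie on opposite sides of $z_m$, as close to it as we wish.
By~\eqref{eq:away}, $\sigma_i=\sigma_{i'}=+$. Since $f^{S_m}$ is affine near
$z_m$, we have $\sigma_{i+S_m}=\sigma_{i'+S_m}$, while $c_{i+S_m}$ and
$c_{i'+S_m}$ are close to $0$ and have opposite signs. This
contradicts~\eqref{eq:away}.
\end{proof}

\begin{lem}\label{lem:exist}
Let $f$ be slowly recurrent. For every sufficiently large wide index $m$, the
number $\ve=sz_m$ is a fold for $f$, with lag $S_m$ and reach $s\tau_m$.
\end{lem}

\begin{proof}
The interval $F\cup\zeta(F)\cup\{1-\ve\}=[1-2\ve,1]$ is the image under $f$ of
$[0,2z_m]$, and the reflection about $1-\ve$ corresponds to $y\mapsto2z_m-y$.
Since $2z_m<z_{m-1}$, we have $f^{S_m}(2z_m-y)=-f^{S_m}(y)$ on $[0,2z_m]$.
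Applying the even function $f$ gives $f^{S_m}\circ\zeta=f^{S_m}$.

We have $f(u)\in F$ if and only if $|u|<z_m$. It therefore remains to show that
\begin{equation}\label{eq:avoid}
|f^i(y)|\ge z_m\qquad\text{for }y\in[0,2z_m]\text{ and }0<i<S_m.
\end{equation}
Choose $i_0$ such that $\eta s^{i}\ge1$ and $|c_i|\ge s^{-i}$ for all $i\ge i_0$.
For $i<i_0$, \eqref{eq:avoid} holds when $m$ is large, since $c_i\ne0$ and
$z_m\to0$. For $i_0\le i<S_m$, the function $|f^i|$ is affine and positive on
$[0,z_{m-1})$. If it is increasing, then it is at least
$|c_i|\ge s^{-S_m}\ge z_m$. If it is decreasing, then on $[0,2z_m]$ it is at least
$s^i(z_{m-1}-2z_m)\ge\eta s^iz_m\ge z_m$.
\end{proof}

\subsection{Typical parameters}

The critical orbit is dense in the core for almost every~$s$, by a theorem of
Brucks and Misiurewicz~\cite{BMis}. Slow recurrence is also well known to be
typical, and we include the short proof of the version which we need.

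\begin{lem}\label{lem:typical}
For almost every $s\in(\sqrt2,2)$, $f$ is slowly recurrent.
\end{lem}

\begin{proof}
Each $c_i$ is a piecewise polynomial function of $s$, and we write $d_i$ for its
derivative. From $c_{i+1}=1-s|c_i|$ we obtain
\[
|d_{i+1}|-\tfrac1{s-1}\ge s\left(|d_i|-\tfrac1{s-1}\right).
\]
If $s\ge1.6$, then $|d_3|=2s-1>\frac1{s-1}+\frac12$. If $s\le1.6$, then $c_3>0$,
$c_4=(s-1)^2(s+1)>0$, and
\[
|d_5|=c_4+s(3s^2-2s-1)>3>\tfrac1{s-1}+\tfrac12.
\]
Hence $|d_i|\ge s^{i-5}/2$ for all $i\ge5$. In particular, $c_i$ vanishes at most
once on each of its polynomial pieces, so that it has $O(2^i)$ pieces, and $0$ is
periodic for only countably many $s$. For $s_0>\sqrt2$, the set of $s\ge s_0$ with
$|c_i|<s^{-i}$ therefore has measure $O\big((2/s_0^2)^i\big)$. The result follows
from the Borel--Cantelli lemma.
\end{proof}

\section{The embeddings}\label{sec:emb}

Throughout this section $g\colon Y\to Y$ is a zigzag map as in
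Lemma~\ref{lem:periodic}, with $k$ folds. We associate an attracting embedding to
each sequence $\omega=(\omega_1,\omega_2,\dots)$ of $k$ signs, and show that
different sequences give different embeddings. We set $\omega_0=+$.

\subsection{Construction}

\begin{lem}\label{lem:unwrap}
There is a continuous function $e\colon Y\to(-1,1)$, affine on each lap, such that
$\bg(x)=(g(x),e(x))$ is injective, and such that for each $j\ge0$ the segment
$\bg(L_{j+1})$ lies above $\bg(L_j)$ if $\omega_j=+$, and below it if
$\omega_j=-$.
\end{lem}

\begin{proof}
Draw $\bg(L_1)$ above $\bg(L_0\cap Y)$, with a common right endpoint. For $j\ge1$,
the segment $\bg(L_{j+1})$ is to start at the free endpoint of $\bg(L_j)$ and run
back along it. Since $L_{j+1}$ is shorter than $L_j$, it runs along a compact part
of $\bg(L_j)$ which is disjoint from the earlier segments. Choose a closed
neighborhood of this part which is also disjoint from them. Draw $\bg(L_{j+1})$ in
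its interior, on the prescribed side of $\bg(L_j)$, and take all of the later
neighborhoods inside this one. If $k=\infty$, choose the neighborhoods to have
diameters tending to zero.
\end{proof}

Identify $Y$ with $Y\times\{0\}\subset\R^2$, and let $R$ be the set of points at
distance at most $1$ from $Y$. By the Schoenflies theorem, $\bg$ extends to a
homeomorphism $\bG$ of the plane which is the identity outside $R$. By extending
first over thin lens-shaped neighborhoods of the laps, we can arrange that near
each interior point of a lap
\begin{equation}\label{eq:local}
\bG(x,y)=(g(x),\,e(x)\pm y),
\end{equation}
where the sign is that of the slope of $g$.

For $0\le\delta<1$, let $\Upsilon_\delta$ move each point at distance $d$ from $Y$
straight towards the nearest point of $Y$, until it is at distance
$\max(d-1,\delta d)$. Thus $\Upsilon_\delta(x,y)=(x,\delta y)$ on $Y\times[-1,1]$.
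We regard $G_\delta=\Upsilon_\delta\circ\bG$ as a map of
$S^2=\R^2\cup\{\infty\}$. It is an orientation-preserving homeomorphism for
$\delta>0$, and it converges uniformly to $G=G_0$ as $\delta\to0$. Moreover
$G|_Y=g$.

\begin{notn}[$E_\omega$, $H_\omega$, $\phi_\omega$]
By Theorem~\ref{thm:brown}, the inverse limit of $G$ is a sphere. We write
$E_\omega$ for the plane obtained by removing the constant thread $\infty$, and
$H_\omega\colon E_\omega\to E_\omega$ for the natural extension of $G$. We write
$\phi_\omega\colon\hI\to E_\omega$ for the composition of the conjugacy
$\hI\to\hI_g$ with the inclusion $\hI_g\subset E_\omega$.
\end{notn}

\begin{lem}\label{lem:attracting}
$\phi_\omega$ is an attracting embedding.
\end{lem}

\begin{proof}
$H_\omega$ extends the natural extension of $g$, and it preserves orientation
since $G$ has degree one. As $G(R)=Y$, it maps the compact set
$\mathcal N=\pi_0^{-1}(R)$ into its interior, and
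$\bigcap_{n\ge0}H_\omega^n(\mathcal N)=\hI_g$. Outside $R$, the map $G$ reduces the
distance to $Y$ by $1$, so every orbit of $H_\omega$ enters $\mathcal N$.
\end{proof}

\subsection{The order on fibers is an invariant}

Following~\cite{mpa}, we say that an arc in $\hI_g$ is \emph{$0$-flat over} an
interval $V$ if $\pi_0$ maps it bijectively onto $V$. Of two such arcs, one is
drawn above the other. The next proof detects this order by means of loops in the
space $C(E)$ of ordered pairs of distinct points of a plane $E$. Recall that a
loop in $C(\R^2)$ is null-homotopic if and only if the difference of its two
points has winding number zero.

\begin{thm}\label{thm:distinct}
If $\omega\ne\omega'$, then $\phi_\omega$ and $\phi_{\omega'}$ are not strongly
equivalent.
\end{thm}

\begin{proof}
Let $j\ge1$ satisfy $\omega_j\ne\omega'_j$, and suppose for a contradiction that
there is a homeomorphism $h\colon E_\omega\to E_{\omega'}$ which is the identity
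on $\hI_g$.

We first construct two pairs of $0$-flat arcs, which depend only on $g$. Let $r$
be the periodic point given by Lemma~\ref{lem:periodic}, of period $p$ say. It
lies in the interior of $I'$, since the endpoints of $I'$ are images of singular
points. Choose $V=[r-v,r+v]$ so small that the inverse branch $\beta$ of $g^p$
which fixes $r$ is defined on $V$ and passes only through the interiors of laps.
For $t\in V$, let $A(t)$ be the thread which starts at $t$ and follows this
branch for ever.

For $i\in\{0,j\}$, choose an open interval $K_i$ which is contained in both
$g(L_i\cap I')$ and $g(L_{i+1})$. By mixing, some point of $K_i$ is mapped to $r$
by an iterate of $g$. The orbit of this point contains no singular point, so that
iterate has an affine inverse branch $\gamma_i$ from a neighborhood of $r$ into
$K_i$. For large $M$ and $t\in V$, define threads $A_i(t)$ and $A_i'(t)$ as
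follows. Both begin with the backward orbit from $t$ to $\gamma_i(\beta^M(t))$
given by these branches. The next coordinate is the preimage in $L_i$ for
$A_i(t)$, and the preimage in $L_{i+1}$ for $A_i'(t)$. All further preimages are
taken in $L_1$. Then $A_i$ and $A_i'$ are disjoint $0$-flat arcs over $V$, whose
coordinates all lie in the interiors of laps. As $M\to\infty$, all four arcs
converge uniformly to~$A$.

Next we construct a loop. Let $D^\pm\subset E_\omega$ be closed disk neighborhoods
of $A(r\pm v)$, so small that $\pi_0(D^\pm)$ and $\pi_0(h(D^\pm))$ lie within
$v/2$ of $(r\pm v,0)$. Fix $M$ so large that each of the paths
\[
\Gamma_i(t)=\big(A_i(r+t),\,A_i'(r-t)\big),\qquad -v\le t\le v,
\]
in $C(E_\omega)$ runs from $D^-\times D^+$ to $D^+\times D^-$. Joining the
endpoints of $\Gamma_0$ to those of $\Gamma_j$ within these two sets gives a loop
$\Lambda$ in $C(E_\omega)$. Its image $h(\Lambda)$ is a loop of the same
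description in $C(E_{\omega'})$.

We now determine whether $\Lambda$ is null-homotopic. Choose $N$ so large that
$\pi_N(A_i)$ and $\pi_N(A_i')$ are disjoint for $i=0,j$. Then $\pi_N(\Lambda)$ is a
loop in $C(\R^2)$. By Theorem~\ref{thm:brown}, $\pi_N$ is a uniform limit of
homeomorphisms, which can be taken to send $\infty$ to $\infty$. Hence $\Lambda$
is null-homotopic if and only if $\pi_N(\Lambda)$ is, and so if and only if
$G_\delta^N(\pi_N(\Lambda))$ is, for any $\delta>0$.

Take $\delta$ small. Then $G_\delta^N\circ\pi_N$ is uniformly close to
$G^N\circ\pi_N=\pi_0$. Along the two joining paths, the difference of the two
points therefore stays in the left and in the right half-plane respectively.
By~\eqref{eq:local}, the successive images of $\pi_N(A_i)$ and $\pi_N(A_i')$ under
$G_\delta$ are graphs, at distance $O(\delta)$ from $Y$, over their successive
images under $g$. At the step at which these images pass from $L_i$ and $L_{i+1}$
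into $K_i$, the graph of $A_i'$ is placed above that of $A_i$ if and only if
$\omega_i=+$. Each later step preserves or reverses the order of the two graphs,
according to the slope of the lap concerned. So in the final pair of graphs over
$V$, that of $A_i'$ is above that of $A_i$ if and only if $\omega_i\chi_i=+$,
where the sign $\chi_i$ does not depend on~$\omega$.

Along the image of $\Gamma_i$, the difference of the two points has first
coordinate $2t$. It therefore crosses the vertical axis exactly once, on the side
of the origin determined by $\omega_i\chi_i$. It follows that $\Lambda$ is
null-homotopic if and only if $\chi_0=\omega_j\chi_j$. By the same argument,
$h(\Lambda)$ is null-homotopic if and only if $\chi_0=\omega'_j\chi_j$. Exactly
one of the two loops is therefore null-homotopic, which is impossible since $h$
is a homeomorphism.
\end{proof}

\begin{proof}[Proof of parts (a)--(d) of the Theorem]
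If $f$ is slowly recurrent, then it has arbitrarily small folds by
Lemmas~\ref{lem:wide} and~\ref{lem:exist}, and so has zigzag maps with any finite
number $k$ of folds. By Lemma~\ref{lem:attracting} and
Theorem~\ref{thm:distinct}, there are at least $2^k$ strong equivalence classes of
attracting embeddings for every $k$. This proves~(a). If the critical orbit is
also dense, then the same lemmas give folds of arbitrarily small reach.
Lemma~\ref{lem:infinite} then allows us to take $k=\infty$, which proves~(b).
Part~(c) follows from Lemma~\ref{lem:typical} and~\cite{BMis}, and part~(d) from
Lemma~\ref{lem:weak}.
\end{proof}

\section{Changing the prime ends rotation number}\label{sec:prime}

In this section $I$ is the core and $s\in[1.85,1.9]$. We prove part~(e) of the
Theorem by following the extreme elements of fibers.

The prime ends rotation number of the standard attracting embedding is the
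\emph{height} of $f$, which is the rotation number of its outside map and lies in
$(0,1/2)$~\cite{prime}. Its denominator is the time which the orbit of the left
endpoint of $I$ takes to reach the plateau of the outside map, namely the upper
copy of $[1-s,s-1]$ (see Section~4 of~\cite{mpa}). For our parameters we have
\[
c_2,\,c_3,\,c_4<0,\qquad c_5>1/3,\qquad c_6<s-1.
\]
The orbit of the left endpoint $c_2$ therefore passes through the lower copies of
$c_3$, $c_4$ and $c_5$, and then reaches the plateau at the upper copy of $c_6$.
Hence the height is $1/4$.

Now define $\ve$ by $1-\ve=(s+1)/s^2$, so that $f(1-\ve)=-1/s$ and
$f^2(1-\ve)=0$. The interval $[1-2\ve,1]$ is mapped affinely by $f$ onto
$[1-s,\,s-1-2/s]\subset(-\infty,0)$, and by $f^2$ onto $[c_3,-c_3]$. Since
$-c_3=s^2-s-1\le0.71$ and $1-\ve>0.8$, neither image meets $F$. Thus $\ve$ is a
fold for $f$, with lag $3$. Its zigzag map $g$ acts on $Y=[-1/s,1]$, with
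\[
g(L_0\cap Y)=[0,1],\qquad g(L_1)=Y,\qquad g(L_2)\subset[-1/s,0).
\]
We take $\omega_1=+$, so that the three laps are drawn in ascending order. The
points
\[
x_1=-\frac{s^2-s+1}{s^3-1},\qquad x_2=\frac{s^2-s-1}{s^3-1},\qquad
x_3=\frac{s^2+s-1}{s^3-1}
\]
form a period $3$ orbit $x_1\mapsto x_2\mapsto x_3$ of $g$, with $x_1$ in the
interior of $L_0\cap Y$, and $x_2$ and $x_3$ in the interior of $L_1$.

\begin{lem}\label{lem:accessible}
The periodic threads determined by this orbit are accessible from
$E_\omega\setminus\hI_g$.
\end{lem}

\begin{proof}
Let $\alpha$ be an arc from $\infty$ to an interior point $x$ of $Y$, which meets
$Y$ only at $x$ and arrives there vertically, from above or from below. Since
$\Upsilon_0$ is a homeomorphism from $S^2\setminus R$ to $S^2\setminus Y$, the
preimage of $\alpha\setminus\{x\}$ is an arc which approaches $(x,\pm1)$. Prolong
it vertically until it first meets $\bg(Y)$, at $\bg(x')$ say, and let $\alpha'$
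be the preimage of the resulting arc under $\bG$. Then $G$ maps $\alpha'$
monotonically onto $\alpha$. If $x'$ is interior to a lap, then
by~\eqref{eq:local} the arc $\alpha'$ arrives at $x'$ vertically, from the same
side as $\alpha$ if the lap is increasing and from the opposite side otherwise.

The lowest lap over $x_1<0$ is $L_1$, the highest lap over $x_3>0$ is $L_1$, and
the lowest lap over $x_2>0$ is $L_0$. So if we start with an arc which arrives at
$x_1$ from below, then the construction gives in turn arcs which arrive at $x_3$
from above, at $x_2$ from below, at $x_1$ from below, and so on. The inverse limit
of this sequence of arcs is an arc, since the bonding maps are monotone and onto.
It meets $\hI_g$ only at the periodic thread over $x_1$. The other two threads are
images of this one under $H_\omega$.
\end{proof}

\begin{proof}[Proof of part (e) of the Theorem]
The continuum $\hI_g$ is indecomposable, and so has no cut points. Each accessible
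point therefore determines a single prime end. By Lemma~\ref{lem:accessible},
$H_\omega$ has a period $3$ orbit of prime ends, and its prime ends rotation
number is $\pm1/3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ancel} F.~D. Ancel, \emph{An alternative proof of M.~Brown's theorem on
inverse sequences of near homeomorphisms}, Geometric topology and shape theory,
Lecture Notes in Math. 1283, Springer, 1987.

\bibitem{ABCemb} A.~Anu\v{s}i\'c, H.~Bruin, and J.~\v{C}in\v{c},
\emph{Uncountably many planar embeddings of unimodal inverse limit spaces},
Discrete Contin. Dyn. Syst. \textbf{37} (2017).

\bibitem{ABCcore} A.~Anu\v{s}i\'c, H.~Bruin, and J.~\v{C}in\v{c}, \emph{The core
Ingram conjecture for non-recurrent critical points}, Fund. Math. \textbf{241}
(2018); arXiv:1512.07073.

\bibitem{ABCproblems} A.~Anu\v{s}i\'c, H.~Bruin, and J.~\v{C}in\v{c},
\emph{Problems on planar embeddings of chainable continua and accessibility},
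Topology Proc. \textbf{52} (2018).

\bibitem{ABCchain} A.~Anu\v{s}i\'c, H.~Bruin, and J.~\v{C}in\v{c}, \emph{Planar
embeddings of chainable continua}, Topology Proc. \textbf{56} (2020).

\bibitem{AC} A.~Anu\v{s}i\'c and J.~\v{C}in\v{c}, \emph{Accessible points of
planar embeddings of tent inverse limit spaces}, Dissertationes Math.
\textbf{541} (2019).

\bibitem{BM} M.~Barge and J.~Martin, \emph{The construction of global
attractors}, Proc. Amer. Math. Soc. \textbf{110} (1990).

\bibitem{BH} M.~Bestvina and M.~Handel, \emph{Train-tracks for surface
homeomorphisms}, Topology \textbf{34} (1995).

\bibitem{param} P.~Boyland, A.~de Carvalho, and T.~Hall, \emph{Inverse limits as
attractors in parameterized families}, Bull. Lond. Math. Soc. \textbf{45} (2013).

\bibitem{prime} P.~Boyland, A.~de Carvalho, and T.~Hall, \emph{Natural extensions
of unimodal maps: virtual sphere homeomorphisms and prime ends of basin
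boundaries}, Geom. Topol. \textbf{25} (2021).

\bibitem{mpa} P.~Boyland, A.~de Carvalho, and T.~Hall, \emph{Unimodal measurable
pseudo-Anosov maps}, arXiv:2306.16059.

\bibitem{Brown} M.~Brown, \emph{Some applications of an approximation theorem for
inverse limits}, Proc. Amer. Math. Soc. \textbf{11} (1960).

\bibitem{BD} K.~Brucks and B.~Diamond, \emph{A symbolic representation of inverse
limit spaces for a class of unimodal maps}, Continua, Lecture Notes in Pure and
Appl. Math. 170, Dekker, 1995.

\bibitem{BMis} K.~Brucks and M.~Misiurewicz, \emph{The trajectory of the turning
point is dense for almost all tent maps}, Ergodic Theory Dynam. Systems
\textbf{16} (1996).

\bibitem{Bruin} H.~Bruin, \emph{Planar embeddings of inverse limit spaces of
unimodal maps}, Topology Appl. \textbf{96} (1999).

\bibitem{BS} H.~Bruin and S.~\v{S}timac, \emph{On isotopy and unimodal inverse
limit spaces}, Discrete Contin. Dyn. Syst. \textbf{32} (2012).

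\bibitem{Hof} F.~Hofbauer, \emph{The topological entropy of the transformation
$x\mapsto ax(1-x)$}, Monatsh. Math. \textbf{90} (1980).

\bibitem{OT} L.~Oversteegen and E.~Tymchatyn, \emph{Extending isotopies of planar
continua}, Ann. of Math. (2) \textbf{172} (2010).

\bibitem{Williams} R.~F. Williams, \emph{Classification of one dimensional
attractors}, Global Analysis, Proc. Sympos. Pure Math. XIV, Amer. Math. Soc.,
1970.

\end{thebibliography}

\end{document}
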